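\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{pbm}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\RT}{\mathcal{RT}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\num}[1]{\langle #1\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dom}{dom}


\begin{document}

\title[Convex geometries with three inner points]{Realization of abstract convex geometries with three inner points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that it is $\ER$-complete to decide whether an abstract convex geometry, or an abstract order type, can be realized in the plane, even when all but three of its points are extreme. The number three is optimal: realizable convex $4$-geometries with at most two non-extreme points have a characterization that can be tested in polynomial time.
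\end{abstract}

\maketitle

\section{Introduction}

A \emph{convex geometry} \cite{EJ} is a finite closure space $(J,-)$ in which $\overline{A\cup\{x\}}\neq\overline{A\cup\{y\}}$ whenever $x$ and $y$ are distinct points outside a closed set $A$. The basic example is a finite set $X\subseteq\R^2$, where the closure of $Y\subseteq X$ consists of the points of $X$ in the convex hull of $Y$. A convex geometry isomorphic to one of these is \emph{realizable}. A point $x$ is \emph{inner} if $x\in\overline{J\setminus\{x\}}$, and \emph{outer} (or extreme) otherwise.

\begin{pbm}[Edelman--Jamison Problem \cite{EJ}]
Which convex geometries are realizable?
\end{pbm}

There are results in two directions. On the positive side, Edelman and Larman \cite{EL} solved the problem for configurations in general position with one inner point. Dobbins and Lee \cite{DL} proved that such a configuration with at most two inner points can be redrawn, with the same order type, so that its outer points lie on a circle. They also showed that this fails for three inner points.

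On the negative side, Adaricheva and Wild \cite{AW} showed that the problem is equivalent to the Order Type Problem once the circular order of the outer points is prescribed. By the theorems of Mn\"ev \cite{Mn} and Shor \cite{Sh}, the latter problem is $\ER$-complete. This means that it is polynomially equivalent to deciding whether a system of polynomial equations and inequalities with integer coefficients has a real solution; in particular, it is NP-hard. Hoffmann and Merckx \cite{HM} proved $\ER$-completeness without a prescribed circular order. In these reductions the number of inner points grows with the instance. This leaves room for a solution, in the spirit of \cite{EL}, for every fixed number of inner points.

\begin{pbm}\label{few}
For which $k$ can one recognize in polynomial time the convex geometries of planar configurations in general position with at most $k$ inner points?
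\end{pbm}

We settle this problem. For $k\le2$ there is a polynomial algorithm, see Theorem \ref{two}. Our main result, Theorem \ref{main}, is that \emph{realizability is $\ER$-complete already for $k=3$}, both for convex geometries and for abstract order types. Thus the hardness theorem of Mn\"ev and Shor holds for a convex polygon with three points inside. In dual terms, stretchability of simple projective pseudoline arrangements is $\ER$-complete even if one cell is bounded by all but three of the pseudolines. Geometries with three inner points can also have any finite complex as a homotopy retract of their realization space, and can require doubly exponential coordinates (Corollaries \ref{universal} and \ref{bits}).

The usual von Staudt constructions are not available for points in convex position. Instead we project the boundary of the polygon onto itself through the three inner points; for a circle, such projections were used in \cite{DL}. The central step is a rigidity statement, Theorem \ref{rigid}: finitely many approximate coincidences between iterated projections force two arcs of the polygon to be straight, up to a proportional error. Numbers can be carried along these arcs, and the convexity of a third arc then tests the orientations of an arbitrary point set.

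Several ingredients have known ancestors. Enclosing an exact position between nearby points goes back to \cite{Mn,Sh}. Computing within a tiny range is common in $\ER$-hardness proofs, see \cite{MS}. The averaging in Theorem \ref{rigid} is a form of Koksma's inequality \cite{KN}, and that theorem is related in spirit to the rigidity of commuting circle maps \cite{JR}.

\section{Convex 4-geometries with at most two inner points}

We use the terminology of \cite{AW}. A \emph{rooted triangle} is a pair $(T,x)$ with $|T|=3$ and $x\in\overline T\setminus T$. A convex geometry is a \emph{convex $4$-geometry} if every inclusion-minimal set $Y$ with $x\in\overline Y\setminus Y$ has three elements, for every $x$. It is determined by its set $\RT$ of rooted triangles, and we write it as $(J,\RT)$. The inner points are the roots. A planar configuration gives a convex $4$-geometry exactly when it is in general position.

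Suppose that $p\ne q$ and that every root is $p$ or $q$. Define two graphs on $J'=J\setminus\{p,q\}$ by
\[
G_p=\{ab:(\{a,b,q\},p)\in\RT\},\qquad G_q=\{ab:(\{a,b,p\},q)\in\RT\}.
\]

\begin{thm}\label{two}
Such a convex $4$-geometry is realizable if and only if the following hold.
\begin{enumerate}
\item[(i)] For $x\in\{p,q\}$, a triangle in $J'$ has root $x$ if and only if exactly one of its sides belongs to $G_x$.
\item[(ii)] There are a partition $J'=U\cup W$ and real numbers $z_a$, with $z_a+z_b\ne\pm1$ for $a\in U$, $b\in W$, such that $G_p$ and $G_q$ consist of the pairs $a\in U$, $b\in W$ with $z_a+z_b<-1$ and with $z_a+z_b>1$, respectively.
\end{enumerate}
These conditions can be tested in polynomial time.
\end{thm}

\begin{proof}
In a realization, $ab\in G_p$ means that the segment $ab$ meets the ray from $p$ pointing away from $q$. This gives (i). By \cite[Theorem 1.2]{DL}, quoted in the Introduction, we may assume that $J'$ lies on a circle. After a small perturbation, $p$ and $q$ lie inside it. A projective map takes the circle to the parabola $y=x^2$, and $p,q$ to points of its axis with $p$ below $q$. The chord between $(x,x^2)$ and $(x',x'^2)$ meets the axis exactly when $xx'<0$, and does so at height $|xx'|$. A suitable affine function of $\log|x|$ therefore gives (ii).

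Conversely, perturb the $z_a$ to make them distinct. Put $p=(0,\exp(-1))$ and $q=(0,\exp 1)$. Place $a$ on the parabola at abscissa $\exp z_a$ if $a\in U$, and $-\exp z_a$ if $a\in W$. This configuration has the right graphs $G_p,G_q$, so by (i) it has the right rooted triangles.

For a given partition, (ii) is a system of strict linear inequalities. If (ii) holds, the non-isolated vertices of $G_p$ form a connected bipartite graph, which can be split between $U$ and $W$ in at most two ways. The same holds for $G_q$. The vertices isolated in both graphs can all be given the side and the number of one of them. So at most eight partitions have to be tried.
\end{proof}

\section{Order types and frames}

An \emph{abstract order type} on $J$ is a function $t$ from ordered triples of distinct elements to $\{1,-1\}$ whose restriction to any five elements is the orientation function of five points in the plane. Equivalently, $t$ is an acyclic uniform chirotope of rank $3$, see \cite{OM,Kn}. Its rooted triangles are the pairs $(\{a,b,c\},d)$ with
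\[
t(a,b,c)=t(d,b,c)=t(a,d,c)=t(a,b,d).
\]
They form a convex $4$-geometry \cite{Ed}, denoted by $(J,\RT(t))$. The next lemma is essentially the uniqueness part of \cite[Theorem 6.3]{AW}.

\begin{lm}\label{unique}
An abstract order type is determined by its rooted triangles and its values on triples of outer points.
\end{lm}

\begin{proof}
Fix an outer point $x$. The relation $t(x,y,z)=1$ is a linear order on $J\setminus\{x\}$, and its restriction $a_1<\dots<a_m$ to the outer points is given. Each inner point lies between some $a_i$ and $a_{i+1}$, and this happens exactly when it is a root of $\{x,a_i,a_{i+1}\}$. Let $y,z$ be two roots of this triangle. In a realization of these five points, one of $y,z$ lies in a triangle formed by the other one, by $x$, and by $a_i$ or $a_{i+1}$. This decides their order. So $t$ is known on all triples containing $x$. Finally, $t(x,a,b)t(x,a,c)t(x,b,c)t(a,b,c)=-1$ exactly when $x,a,b,c$ form a rooted triangle.
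\end{proof}

\subsection{Frames}

\begin{df}
A \emph{frame} is a simple closed polygon $\Pi$ together with an anticlockwise triple $p_1,p_2,p_3$ of points that lie strictly on the inner side of every side of $\Pi$. The frame is \emph{convex} if $\Pi$ is convex.
\end{df}

Every line through $p_i$ meets $\Pi$ exactly twice. Regard the plane as an affine plane in $\R^3$ missing the origin. Let $\beta_1,\beta_2,\beta_3$ be coordinates in a basis of positive multiples of $p_1,p_2,p_3$. We use the projective chart with abscissa and ordinate
\[
u=-\beta_1/\beta_3,\qquad v=-\beta_2/\beta_3 .
\]
The lines through $p_1$ become horizontal, those through $p_2$ vertical, and $p_3$ becomes the origin. Each side of $\Pi$ lies on a line $u=A-mv$ with $A,m>0$.

The line $p_1p_2$ cuts $\Pi$ into two open \emph{chains}: $L$, where $\beta_3>0$, and $H$, where $\beta_3<0$. They are the graphs $u=\ell(v)$ and $u=h(v)$ of decreasing piecewise affine bijections $\ell<h$ of $\R$. We scale the basis so that
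\[
\ell(0)=2,\qquad \ell(2)=0 .
\]
In a convex frame, $\ell$ is the minimum and $h$ the maximum of the functions $A-mv$ over all sides of $\Pi$. Indeed, the linear form $\beta_3(A-mv-u)$ is nonnegative on $\Pi$. In particular, $\ell$ is concave and $h$ is convex.

We record projections from $L$ to $H$ by their effect on ordinates. Projection through $p_1$ is the identity, and projection through $p_2$ is $T=h^{-1}\circ\ell$. The line through the origin and a point of $H$ meets $L$ exactly once, between these two points. So projection through $p_3$ is the map $D$ given by
\[
(h(Dv),Dv)=\Lambda(v)\,(\ell(v),v),\qquad \Lambda(v)>1 .
\]
It is an increasing bijection from an open interval $\dom D\supseteq[0,2]$ onto $\R$. The maps $T^{\pm1}$ and $D^{\pm1}$ are locally Lipschitz.

Let $x,x'\in L\cup H$ have ordinates $v,v'$. If $x\in L$ and $x'\in H$, expanding the determinants shows that the orientations of $(x,x',p_i)$ for $i=1,2,3$ are
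\begin{equation}\label{signs}
\sign(v-v'),\qquad \sign(Tv-v'),\qquad \sign(v-D^{-1}v').
\end{equation}
If $x,x'$ are on the same chain, all three orientations equal $\sign(v'-v)$; for $p_3$ and the chain $L$ we assume here that $v,v'\in\dom D$. The orientations of the triples $(x,p_i,p_j)$ record the chain of $x$ and the signs of its two coordinates.

\subsection{The order type of a pattern}

A \emph{term} is an expression $w(z)$, where $w$ is a word in $T^{\pm1},D^{\pm1}$ and $z$ is $0$, $2$, or a variable. Let $\cS$ be a finite set of terms that is closed under subterms and contains $0$, $2$ and $T(2)$.

\begin{df}
A \emph{valuation} of $\cS$ is a frame together with real values of the variables for which all terms of $\cS$ are defined. It is \emph{proper} if their values lie in $\dom D$. Its \emph{pattern} is the list of the signs, possibly zero, of
\[
s-s',\qquad T(s)-s',\qquad s-D^{-1}(s')\qquad (s,s'\in\cS).
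\]
A valuation \emph{respects} a pattern if it agrees with all nonzero signs of that pattern.
\end{df}

\begin{prop}\label{guards}
From the pattern of a proper valuation one can compute in polynomial time an abstract order type $t$ with exactly three inner points and the following properties.
\begin{enumerate}
\item[(a)] If some proper valuation on a convex frame has this pattern, then $t$ is realizable.
\item[(b)] Every realization of $t$ gives a valuation on a convex frame that respects the pattern. The polygon is the boundary of the convex hull, and the variables are the ordinates of specified vertices.
\item[(c)] Every realization of $(J,\RT(t))$ has order type $t$ or $-t$.
\end{enumerate}
\end{prop}

\begin{proof}
Take a proper valuation with the given pattern. Let $s_1<\dots<s_N$ be the values of the terms, let $l$ be the greatest length of their words, and put $R=2l+4$. For small $\varepsilon>0$, for $i\le N$ and for $1\le k\le R$, place on $\Pi$ a lower and an upper \emph{guard of rank $k$}, with ordinates
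\[
s_i\mp\varepsilon^{(R-k)N+i}.
\]
Lower guards of odd rank and upper guards of even rank go on $L$, and the others on $H$. Delete the guard with the least ordinate. In the order of their ordinates, the remaining guards lie on $L,H,L,\dots,H,L$.

Let $J$ consist of the guards and $p_1,p_2,p_3$. On triples that contain some $p_i$, let $t$ be the true orientation. On triples of guards, let $t$ be given by their circular order along $\Pi$.

The function $t$ can be read off the pattern. Indeed, a sign \eqref{signs} for two guards is the corresponding sign of the pattern, if that is nonzero. Otherwise it is decided by the two offsets, which have opposite signs or different orders of magnitude. The signs of the coordinates of a guard are found by comparison with $0$, $2$ and $T(2)$.

To see that $t$ is an abstract order type, consider five elements. If at most two are guards, $t$ is their true orientation function. If all five are guards, place them on a circle. If four are guards, slide them along their rays from the fifth point onto a circle centered there. In the remaining case there are three guards and two points $p_i,p_j$. Move the guards to a circle enclosing $p_i$ and $p_j$, keeping their sides of the line $p_ip_j$ and their order. If a guard $b$ is alone on its side, the lines $bp_i$ and $bp_j$ cut the opposite arc into three parts. These come in the same order on the circle as on $\Pi$, and we keep each of the other two guards in its part. This realizes the restriction of $t$.

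The lines $p_1p_3$ and $p_2p_3$ meet $\Pi$ in four points whose convex hull contains all $p_i$ in its interior. There are guards near these four points, so the $p_i$ are inner. Consecutive guards are then seen from each $p_i$ at an angle less than $\pi$. Hence all other elements lie on the same side of such a pair, and the guards are outer.

(a) If $\Pi$ is convex, a small perturbation puts the guards in strictly convex position and realizes $t$.

(b) In a realization of $t$, the guards lie on the prescribed chains, and the signs \eqref{signs} and the order of the ordinates are as prescribed. For $k<R$, let $I(s_i,k)$ be the closed interval between the ordinates of the two guards of rank $k$ at $s_i$. These intervals grow with $k$. For different $i$ they are disjoint and ordered like the $s_i$. Give each variable the ordinate of the upper guard of rank $1$ at its original value. The signs of the coordinates of the guards show that $0\in I(0,2)$ and $2\in I(2,2)$.

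Let $M$ be $T$ or $D$, and suppose that $M(s_i)=s_j$ in the original valuation. For even $k\le 2l$, the interval $I(s_i,k)$ lies between two guards on $L$, the lower one of rank $k+1$ and the upper one of rank $k$. Compare them, by \eqref{signs}, with the guards on $H$ at $s_j$ of ranks $k+2$ and $k+1$, respectively. The latter have the larger offsets. Hence $M$ is defined on $I(s_i,k)$ and maps it into $I(s_j,k+2)$. In the same way, $M^{-1}$ maps $I(s_j,k)$ into $I(s_i,k+2)$. By induction, each term with original value $s_i$ is defined and lies in $I(s_i,R-2)$. It is thus enclosed by guards of rank less than $R$ on either chain. So \eqref{signs} and monotonicity give all nonzero signs of the pattern.

(c) The rays from $p_1$ to the guards alternate with their opposite rays, as they do at the center of a regular polygon with an odd number of vertices. Thus two guards at circular distance $d$ lie in exactly $d$ triangles of guards with root $p_1$. In any realization of $(J,\RT(t))$, two neighbors on the convex hull that lie in $d\geq 2$ such triangles would have $d$ third vertices with no opposite ray between them. Two neighbors that lie in no such triangle would have no opposite ray between them either. In both cases, some two guards would lie in no common triangle with root $p_1$, which is false. So neighbors on the hull have circular distance $1$. The circular order of the guards is therefore the prescribed one up to reflection, and Lemma \ref{unique} applies.
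\end{proof}

\section{Rigid frames}

Put $\lambda=3/2$ and $\B=\Z[1/6]$. Between the lines $u+v=2$ and $u+v=3$, the two projections are
\[
T_0(v)=v+1,\qquad D_0(v)=\lambda v .
\]
They generate the group $G$ of all maps $x\mapsto\lambda^mx+b$ with $m\in\Z$ and $b\in\B$. We will show that a convex frame whose projections imitate $T_0$ and $D_0$ on a certain finite set must follow these two lines.

\subsection{Paths}

A \emph{move} passes from a number $y$ to $T_0(y)$ or $D_0(y)$, or back. In both directions we call $y$ the \emph{foot} of the move. Let $\Omega=[1/6,7/6)$. For $\epsilon\in\{0,1\}$ and $x\in\Omega$, let $f_\epsilon(x)$ be the point of $\Omega$ congruent to $\lambda x+\epsilon/2$ modulo $1$.

\begin{lm}\label{paths}
\textup{(1)} The set $\Omega$ splits into finitely many intervals, on each of which $f_\epsilon$ is given by a fixed word in $T_0^{\pm1},D_0^{\pm1}$. All feet lie in $[1/6,11/6)$, and all partial composites have slope $1$ or $\lambda$.

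\textup{(2)} Let $g(y)=\lambda^my+b$ with $b\in6^{-n}\Z$, and let $x,g(x)\in\Omega$. Then $g$ is the composite of a word of length $O(n+|m|)$ whose moves, starting from $x$, have feet in $[1/6,11/6)$. If $m=0$, all partial composites have slope at most $\lambda^n$. For rational $x$ the word can be computed in polynomial time.
\end{lm}

\begin{proof}
(1) For $f_0$ use $x\to\lambda x$. For $f_1$ use $x\to x+1\to\lambda x+3/2$ if $x<5/6$, and otherwise
\[
x\to\lambda x\to\lambda x-1\to x-\tfrac23\to x+\tfrac13\to\lambda x+\tfrac12 .
\]
In each case return to $\Omega$ by at most two moves $T_0^{-1}$.

(2) Write $b=i\lambda^n+j\lambda^{-n}$ with $i,j\in\Z$. Then
\[
g(y)=\lambda^{-n}\bigl(\lambda^{2n}(\lambda^{m-n}y+i)+j\bigr).
\]
Perform the multiplications by $\lambda^{\pm1}$ one at a time, and follow the image of $x$ modulo $1$ in $\Omega$. This factors $g$ into maps $y\mapsto\lambda^{\pm1}(y+i')+j'$ with $i',j'\in\Z$, each taking a point of $\Omega$ to a point of $\Omega$. Each factor is an affine piece of $f_0$ or $f_1$, or the inverse of such a piece. Now apply (1).
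\end{proof}

If $x,g(x)\in[0,3)$, we add at most two moves $T_0^{\pm1}$ at each end to reach $\Omega$. The resulting word is the \emph{path} for $g$ at $x$.

\subsection{Tame frames}

In the rest of this section, $c>0$ and the constants in $O(\cdot)$ are absolute. They may change from line to line.

\begin{df}
A convex frame is \emph{tame} if $T(0)<2<T^3(0)$ and both $T^{-1}(0)$ and $T(2)$ belong to $\dom D$.
\end{df}

Tameness is preserved when $u$ and $v$ are exchanged. Indeed, this exchanges the points $(2,0)$ and $(0,2)$ of $L$ and replaces $T$, viewed as a map of $L$, by its inverse.

\begin{lm}\label{tame}
In a tame frame every side $u=A-mv$ has $2\le A\le6$ and $1/3\le m\le3$. The maps $T^{\pm1}$ and $D^{-1}$ are $27$-Lipschitz. On $[0,2]$ we have $\Lambda\le3$, and the derivatives $T',D'$ lie in $[1/27,27]$. On $[0,T(2)]$ we have $T(v)-v\ge c$ and $\Lambda(v)\ge1+c$.
\end{lm}

\begin{proof}
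Let $b=h(0)>2$ and $y=-T^{-1}(0)$. The point $(b,-y)$ lies on $L$, so $y\ge b-2$ by concavity. The chain $H$ contains $(2,T(0))$, $(b,0)$ and $(\Lambda b,-\Lambda y)$ for some $\Lambda>1$. By convexity,
\[
\frac2{b-2}>\frac{T(0)}{b-2}\ge\frac{\Lambda y}{(\Lambda-1)b}>\frac{b-2}{b}.
\]
Hence $b<6$, and $T(2)<6$ by symmetry. The line of any side lies between $\ell$ and $h$, so it meets both axes within $[2,6]$. This bounds $A$ and $m$. In the positive quadrant we have $u+v\ge2$ on $L$ and $u+v<6$ on $H$, so $\Lambda\le3$ there. For projections from a piece $A-mv$ of $\ell$ to a piece $A'-m'v$ of $h$, one computes
\begin{equation}\label{der}
T'=m/m',\qquad D'=\Lambda^2A/A' .
\end{equation}
The bounds on the derivatives follow.

Since $1/9\le T'\le9$, we have $2<T^3(0)\le91\,T(0)$. Hence $T^{j+1}(0)-T^j(0)\ge c$ for $0\le j\le3$. For $v\in[T^j(0),T^{j+1}(0)]$, the difference $T(v)-v$ is at least one ninth of the length of this interval. These four intervals cover $[0,T(2)]$. Finally, for $u=\ell(v)$ both $(u,Tv)$ and $(\Lambda u,\Lambda v)$ lie on $H$. Therefore $Tv-v\le(\Lambda-1)(3|u|+|v|)$.
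\end{proof}

\subsection{The rigidity theorem}

\begin{df}
Let $\Gamma=6^{-n}\Z$. A \emph{$\delta$-net} on $\Gamma$ is a function $V:\Gamma\cap[0,3)\to\R$, increasing on $\Gamma\cap[0,2]$, such that $V(0)=0$, $V(2)=2$, and
\[
|T(V(y))-V(y+1)|\le\delta,\qquad |D(V(y))-V(\lambda y)|\le\delta
\]
for $y\in\Gamma\cap[0,2)$. The second inequality is required only when $\lambda y\in\Gamma$.
\end{df}

\begin{thm}\label{rigid}
There are a grid $\Gamma=6^{-n_0}\Z$ and a constant $C$ such that every tame frame with a $\delta$-net on $\Gamma$ satisfies
\[
|\ell(v)+v-2|\le C\delta\ \text{ on }[0,2],\qquad
|h(v)+v-3|\le C\delta\ \text{ on }[0.05,\,2.95].
\]
\end{thm}

\begin{proof}
Take $n_0=2k+10$, where $k$ is a large integer to be fixed at the end. All arguments of $V$ below lie in $\Gamma$. Constants that depend on $k$ carry the subscript $k$. By Lemma \ref{tame} the conclusion is trivial when $\delta$ exceeds a fixed positive bound, so we may assume that $\delta$ is small in terms of $k$.

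The hypothesis is symmetric in $u$ and $v$. After exchanging them, an $O(\delta)$-net is given by $\ell(V(2-y))$ for $y\le2$ and by $h(V(3-y))$ for $y>2$.

Let $I=[V(1/8),V(15/8)]$. Let $L^*$ be the arc of $L$ with ordinates in $I$, and let $H^*$ be the union of its three projections to $H$. Let $\kappa$ be the least common upper bound of $|u+v-2|$ on $L^*$, of $|u+v-3|$ on $H^*$, and of $|\log m|$ over the pieces $A-mv$ of $L^*$ and $H^*$. The definition of $\kappa$ is symmetric in $u,v$, and $\kappa=O(1)$. Put
\[
K=\kappa+C_k\delta,
\]
where $C_k\ge k$ dominates the constants in all the errors $O_k(\delta)$ below. We assume $C_k\delta\le1$, so $K=O(1)$. Our aim is to show that $\kappa=O(K/k)$.

On $I$ we have $T(v)-v=e^{O(\kappa)}$. From $\Lambda(v)=(h(Dv)+Dv)/(\ell(v)+v)$ we get $\Lambda=\lambda+O(\kappa)$ and $\Lambda'=O(\kappa)$ on $I$. By convexity, the numbers $m,m',A,A'$ in \eqref{der} are monotone functions of $v\in I$, each with oscillation $O(\kappa)$. Hence
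\begin{equation}\label{bv}
\text{on $I$, both $T'$ and $D'/\lambda$ are $e^{O(\kappa)}$ and have total variation $O(\kappa)$.}
\end{equation}

\emph{Step 1: short intervals have almost their nominal length.}
The \emph{size} of an interval $[y,y']$ is $V(y')-V(y)$. For $0\le j\le2k$ and $x\in\Omega$, put
\[
r_j=6^{-3}\lambda^{-j},\qquad a_j(x)=\log\frac{V(x+r_j)-V(x)}{r_j}.
\]
We claim that
\begin{equation}\label{cells}
a_j(1)=O(K)\qquad(0\le j\le2k).
\end{equation}
We move intervals of length at most $1/24$ by the words that Lemma \ref{paths} assigns to their left ends. The feet of all their points stay in $[1/8,15/8]$. Up to an additive error $O(\delta)$, a forward move from $[y,y']$ multiplies the size by the mean of $T'$ or $D'$ over $[V(y),V(y')]$. The reverse move divides it by this mean.

First let $j=0$. Consider the $216$ intervals of length $r_0$ with left ends in $(x+r_0\Z)\cap\Omega$. Any two are joined by a path of bounded length, along which the interval has length at most $\lambda^3r_0=1/64$. By \eqref{bv}, their sizes agree up to a factor $e^{O(\kappa)}$ and an error $O(\delta)$. The sizes add up to $T(V(y))-V(y)+O(\delta)$, where $y$ is the least left end. Hence $a_0(x)=O(\kappa+\delta)$.

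Next, $f_\epsilon$ moves $[x,x+r_j]$ to $[f_\epsilon(x),f_\epsilon(x)+r_{j-1}]$. So every interval that occurs is joined by $O(k)$ moves to one of length $r_0$, and has size at least some $c_k>0$. We may therefore take logarithms, and obtain
\begin{equation}\label{rec}
a_j(x)=\tfrac12\bigl(a_{j-1}(f_0(x))+a_{j-1}(f_1(x))\bigr)+g_j(x)+O_k(\delta).
\end{equation}
Here $g_j(x)$ is a sum of boundedly many terms $\pm\frac12\log(\text{mean})$. The means are those of $T'$ or $D'/\lambda$ over the intervals $[V(y),V(y')]$ that belong to the moves.

The function $g_j$ has total variation $O(\kappa)$ on the grid points where it is defined. Indeed, on each of the boundedly many parts of $\Omega$ where the words are fixed, $V(y)$ and $V(y')$ increase with $x$. The mean of an increasing function over such intervals increases with $x$. By \eqref{bv}, each of $T'$ and $D'/\lambda$ is a difference of two increasing functions with oscillation $O(\kappa)$. The jumps between the parts are $O(\kappa)$ as well, since $g_j=O(\kappa)$.

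Let $N=216\cdot3^j$ and $x\in\Omega\cap N^{-1}\Z$, and iterate \eqref{rec} down to $a_0$. By induction on $i$, the $2^i$ composites of $i$ maps $f_0,f_1$ take $x$ to the $2^i$ points of a coset of $2^{-i}\Z$ in $\Omega$, each once. For the induction step, note that the numbers $\lambda y$ and $\lambda y+3/2$, with $y$ in such a coset, are $2^{i+1}$ consecutive terms of a progression with difference $3/2^{i+1}$.

Any two cosets of $2^{-i}\Z$ interlace. So the means of $g_{j-i}$ over them differ by $O(2^{-i}\kappa)$. Summing over $i$ and using the bound on $a_0$, we obtain
\[
a_j(x)-a_j(x')=O(K)\qquad(x,x'\in\Omega\cap N^{-1}\Z),
\]
with a constant independent of $j$. Since $r_j=2^j/N$, the sizes of these $N$ intervals $[x,x+r_j]$ add up to a sum of $2^j$ differences $V(y+1)-V(y)$, each equal to $e^{O(K)}$. So the mean of $e^{a_j}$ is $e^{O(K)}$, and \eqref{cells} follows.

\emph{Step 2: a low point of $H$ near each axis.}
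Put $v_j=V(r_j)$, $d_j=2-\ell(v_j)$ and $q_j=v_j/d_j$. By \eqref{cells},
\[
d_j=h(T(0))-h(T(v_j))=h(V(1))-h(V(1+r_j))+O(\delta)=r_je^{O(K)}.
\]
By concavity of $\ell$ and Lemma \ref{tame}, $1\le q_0\le q_1\le\dots\le3$. Also $v_{j-1}/v_j=\Lambda(v_j)e^{O_k(\delta)}$. Therefore
\[
\prod_{j=k+1}^{2k}\Lambda(v_j)=\frac{q_kd_k}{q_{2k}d_{2k}}\,e^{O_k(\delta)}\le\lambda^ke^{O(K)} .
\]
Choose $j\in(k,2k]$ with $\Lambda(v_j)\le\lambda e^{O(K/k)}$.

Comparing $\ell$ and $h$ with the lines of pieces of $L^*$ and $H^*$ gives $\ell(v)+v\le2+O(\kappa)$ and $h(v)+v\ge3-O(\kappa)$ on $[0,6]$. Hence $q_0\le1+O(K)$, and $\Lambda\ge\lambda e^{-O(\kappa)}$ on $[0,2]$. The latter gives $q_i/q_{i-1}\le e^{O(K)}$ for all $i\le2k$. As $q_j\le3$, it follows that $q_j-1=O(kK)$. So the point $X_0=\Lambda(v_j)(\ell(v_j),v_j)$ of $H$ has ordinate $O(\lambda^{-k})$ and satisfies
\[
u+v=\Lambda(v_j)\bigl(2+(q_j-1)d_j\bigr)\le3+O(K/k).
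\]
By symmetry, the same bound holds at a point $X_1\in H$ with positive abscissa $O(\lambda^{-k})$. By convexity, it holds on the whole arc $X_0X_1$.

\emph{Step 3: both chains are straight.}
We have $V(1/8)\ge v_0\ge d_0\ge c$. By symmetry, both coordinates are at least $c$ on $L^*$, and hence on $H^*$. So for large $k$ the set $H^*$ lies in the arc $X_0X_1$, at distance at least $c/2$ from its ends.

Let $(u_*,v_*)\in L^*$ be the point with ordinate $V(1)$. Its horizontal and vertical projections to $H$ are $(2+O(\delta),v_*)$ and $(u_*,2+O(\delta))$. Step 2 gives $u_*,v_*\le1+O(K/k)$. But $u_*+v_*\ge2$ by concavity. Hence both $u_*$ and $v_*$ are $1+O(K/k)$.

The concave function $\ell(v)+v-2$ vanishes at $0$ and $2$. It is $O(K/k)$ at $v_*$, which is bounded away from both. So it is $O(K/k)$ on $[0,2]$. The convex function $h(v)+v-3$ is bounded above by $O(K/k)$ on the arc $X_0X_1$. Its absolute value is $O(K/k)$ at $v_*$, which is bounded away from the ends. So its absolute value is $O(K/k)$ on the whole arc. By convexity, the derivatives of these two functions are $O(K/k)$ on $L^*$ and $H^*$, respectively.

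We have proved that $\kappa\le C'(\kappa+C_k\delta)/k$ with an absolute constant $C'$. Fix a large $k\ge2C'$. Then $K=O_k(\delta)$. Since $k$ is large and $\delta$ is small, the ordinates of the arc $X_0X_1$ cover $[0.05,\,2.95]$. The theorem follows from the preceding paragraph.
\end{proof}

\section{Complexity of the Edelman--Jamison problem with three inner points}

\begin{thm}\label{main}
The following problems are $\ER$-complete:
\begin{enumerate}
\item[(a)] to decide whether a convex $4$-geometry with exactly three inner points is realizable;
\item[(b)] to decide whether an abstract order type with exactly three inner points is realizable.
\end{enumerate}
\end{thm}

We reduce from the following form of the Order Type Problem.

\begin{pbm}\label{OT}
Given signs $\tau(i,j,k)=\pm1$ for $1\le i<j<k\le n$, are there points $(x_i,y_i)$ with $x_1<\dots<x_n$ and with these orientations?
\end{pbm}

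Realizability of abstract order types is $\ER$-complete \cite{Mn,Sh}; see \cite{Ma} for a full exposition. It reduces to Problem \ref{OT}: list the points in their angular order around an outer point, and send that point to vertical infinity by a projective map.

For the proof of Theorem \ref{main} we construct a set of terms and a valuation whose polygon is a triangle with one corner cut off.

\subsection{The triangle and its wires}

The constants of this subsection do not depend on $\tau$, and from now on $O(\cdot)$ may depend on them. The positive units $2^i3^j$ of $\B$ are dense in $(0,\infty)$. Let $\Gamma$ be the grid of Theorem \ref{rigid}. Fix a unit $a$ with $0<2a\le6^{-n_0}$ and an integer $m_0$ such that
\[
P:=\lambda^{m_0}a-a/2\ge100,\qquad\text{and put}\qquad Q:=\lambda(P+a).
\]
Consider the three lines
\[
u=2-v,\qquad u=3-v,\qquad u=h_1(v):=\tfrac2P(Q-v)-v .
\]
Their linear forms $\beta_3(A-mv-u)$ are independent and have positive coefficients. In the plane where the three forms add up to $1$, they define a triangular frame. On $[-10,10]$ it has $\ell(v)=2-v$. Moreover, $h(v)=3-v$ for $v\ge\lambda a$, and $h(v)=h_1(v)$ for $v\le\lambda a$. Thus $D=D_0$ on $[a,5]$, while on $[-2,a]$ the map $D$ equals
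\[
D_1(v)=\frac{Qv}{P+v}.
\]
Put $c_2=a/2$. Choose $c_1\in(0.4a,c_2)$ and $c_3\in(c_2,0.6a)$ so that $P+c_1$ and $P+c_3$ are units, as $P+c_2$ is. Then all $c_i$ and all $c_i'=D_1(c_i)$ lie in $\B\cap(0,0.95a)$. Define
\[
\psi(x)=\lambda^{-m_0}\bigl(D_1^{-1}(c_2'+x)+P\bigr).
\]
A direct computation gives
\begin{equation}\label{psi}
\frac1{\psi(x)}=\frac1a-\frac x\chi,\qquad\text{where }\chi=PQ\lambda^{-m_0}\in\B .
\end{equation}

A \emph{wire} is a word, started at $0$, that consists of paths separated by single moves $D_1^{\pm1}$. The feet of these moves must lie in a fixed compact neighborhood of $c_2$ inside $(c_1,c_3)$. The composite of the moves is the \emph{ideal map} of the wire. To use a path or a wire in a term, we write $T$ for $T_0$, and $D$ for both $D_0$ and $D_1$.

\begin{lm}\label{wires}
There is $r>0$ with the following property. Let $\mu$ be the square of a unit and let $b\in\B$, with $|\mu-1|<r$ and $|b|<r$. Then one can compute in polynomial time wires with ideal maps $\psi(\mu x+b)$ and $\lambda\psi(\mu x+b)$. Their length is linear in the binary length of $\mu$ and $b$.
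\end{lm}

\begin{proof}
For $\alpha\in\B$ put $R_\alpha(v)=v+\alpha$ and $S_\alpha(v)=v/(1+\alpha v)$. By \eqref{psi}, $S_\alpha=\psi R_{-\alpha\chi}\psi^{-1}$. So $\psi$, $R_\alpha$ and $S_\alpha$ are products of members of $G$ and of $D_1^{\pm1}$. Fix a small unit $\alpha$, and put $w=\mu^{-1/2}$ and $\beta=(w-1)/\alpha\in\B$. The standard factorization of a diagonal matrix into elementary matrices reads
\[
w^2v=R_\alpha S_\beta R_{-\alpha/w}S_{-\beta w}(v).
\]
By \eqref{psi}, $w^2\psi(x)=\psi(\mu x+b_0)$ with $b_0=(1-\mu)\chi/a\in\B$. Composing with $\psi R_{b-b_0}\psi^{-1}$ gives $\psi(\mu x+b)$, and one more factor from $G$ gives $\lambda\psi(\mu x+b)$.

Choose first $\alpha$ and then $r$ small. Then all the parameters of the maps $R$ and $S$ are small, so the feet of the moves $D_1^{\pm1}$ are near $c_2$. Merge neighboring factors from $G$, and replace each merged factor by its path.
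\end{proof}

We decrease $r$ so that $\psi([-r,r])\subseteq(0.99a,1.01a)$. In any frame, projection from $H$ towards the origin onto the line $u+v=2$ changes a positive ordinate $v$ into $2v/(h(v)+v)$. We give the point $(h(v),v)$ of $H$ new coordinates $(x,y)$ by
\begin{equation}\label{xy}
\psi(x)=\frac{2v}{h(v)+v},\qquad \lambda\psi(y)=v .
\end{equation}
By \eqref{psi}, the coordinates $x$ and $y$ are affine functions of $h(v)/v$ and $1/v$, respectively. So they are projective coordinates. The line $u=A-mv$ becomes a line of slope $3/A$, and the inequality $u\ge A-mv$ describes the region above it. We write $y=F(x)$ for the resulting part of $H$. In a tame frame $F$ is thus a maximum of affine functions with slopes in $[1/2,3/2]$. For the triangle, near the origin,
\[
F(x)=\max(x,\theta x),\qquad \theta=P/(P+a)<1 .
\]

\subsection{The terms and their pattern}

Let $\tau$ be an instance of Problem \ref{OT}. We use the variables $e$ and $\xi_i,\xi_i',\eta_i,\eta_i'$ for $i\le n$. The intended points are $(\xi_i,\eta_i)$. The variable $e$ will bound all errors, and the primed variables will provide a margin larger than these errors.

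Introduce a \emph{gate} for each triple $i<j<k$ and for each of the $2n$ pairs $(\zeta,\zeta')=(\xi_i,\xi_i'),(\eta_i,\eta_i')$. Number the gates by $\nu=1,\dots,N$. Fix a nondegenerate compact interval inside $(\max(\theta,1-r),1)$, and choose in it numbers $\mu_1<\dots<\mu_N$ of the form $4^i9^{-j}$. The multiples of $\log4/\log9$ are equidistributed modulo $1$, so this is possible with $i,j=O(N)$. For a fixed small unit $\varepsilon_0$ put
\[
b_\nu=\varepsilon_0\mu_\nu,\qquad b_\nu'=\varepsilon_0(1+\mu_\nu^2/2).
\]
The points $(b_\nu,b'_\nu)$ lie above the graph of $\max(x,\theta x)$, on a parabola that has slope $\mu_\nu$ at $b_\nu$. Hence the broken line
\begin{equation}\label{broken}
(-r,-\theta r),\ (b_1,b_1'),\ \dots,\ (b_N,b_N'),\ (r,r)
\end{equation}
is convex, and $\mu_\nu$ lies strictly between the two slopes at its vertex $(b_\nu,b_\nu')$. Let $\mathrm{in}_\nu$ and $\mathrm{out}_\nu$ be wires with ideal maps $\psi(x+b_\nu)$ and $\lambda\psi(\mu_\nu x+b'_\nu)$. They have length $O(N)$.

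For $y\in\B\cap[0,3)$ let $w_y$ be the path at $0$ for the translation by $y$. We take $w_0$ empty, $w_1=T$ and $w_2=T^2$. Write
\[
\num y=w_y(0),\qquad \num y^+=w_y(e),\qquad \hat e=D^M(e),\qquad y_*=6^{-N_1}.
\]
The integers $N_1,M=O(N)$ will be chosen in Lemma \ref{sound}, with $y_*<a/2$. Let $\cS$ consist of the following terms and all their subterms:
\begin{enumerate}
\item[(1)] $T^3(0)$, $DT^{-1}(0)$, $DT(2)$, $D^{-1}T^3(e)$;
\item[(2)] $\num y$ and $\num y^+$ for $y\in\Gamma\cap[0,3)$ and for $y=c_i,c_i',y_*$;
\item[(3)] the \emph{inputs} $\mathrm{in}_\nu(s)$ and \emph{outputs} $\mathrm{out}_\nu(s')$ in the conditions below.
\end{enumerate}
Write $s\prec_\nu s'$ for $\mathrm{in}_\nu(s)<D^{-1}(\mathrm{out}_\nu(s'))$, and $s\succ_\nu s'$ for the opposite strict inequality. The conditions of gate $\nu$ are
\begin{equation}\label{gates}
\begin{array}{ll}
\xi_i\prec_\nu\eta_i,\quad \xi_j\succ_\nu\eta_j',\quad \xi_k\prec_\nu\eta_k&\text{for a triple with }\tau(i,j,k)=1,\\[2pt]
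\eta_i\prec_\nu\xi_i,\quad \eta_j\succ_\nu\xi_j',\quad \eta_k\prec_\nu\xi_k&\text{for a triple with }\tau(i,j,k)=-1,\\[2pt]
0\succ_\nu\zeta,\quad \hat e\prec_\nu\zeta'&\text{for a pair }(\zeta,\zeta').
\end{array}
\end{equation}

We now define valuations of $\cS$. Choose $\varepsilon_1>0$ so small that $\mu_\nu(1\pm3\varepsilon_1)$ lies between the two slopes of \eqref{broken} at $(b_\nu,b'_\nu)$, for all $\nu$. Call a sequence of points $(X_i,Y_i)$ \emph{admissible} if $X_1<\dots<X_n$ and all lines through two of the points have slope within $\varepsilon_1$ of $1$. Given such points, take a small $\gamma>0$ and then a small $\rho>0$, and put
\[
\xi_i=\rho+\rho^5X_i,\qquad \eta_i=\rho^2+\rho^5Y_i,\qquad \zeta'=\zeta+\Delta,\qquad e=\rho^6,
\]
where $\Delta=\gamma\rho^5$. For the three kinds of gates in \eqref{gates}, form the respective clusters
\[
\begin{array}{l}
(\xi_i,\eta_i-\Delta),\ (\xi_j,\eta_j+2\Delta),\ (\xi_k,\eta_k-\Delta);\\[2pt]
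(\eta_i,\xi_i-\Delta),\ (\eta_j,\xi_j+2\Delta),\ (\eta_k,\xi_k-\Delta);\\[2pt]
(0,\zeta+\Delta/2).
\end{array}
\]
Replace the vertex $(b_\nu,b_\nu')$ of \eqref{broken} by the image of its cluster under $(x,y)\mapsto(x+b_\nu,\mu_\nu y+b_\nu')$. Then replace the corner of the triangle, in the coordinates \eqref{xy}, by the resulting broken line. The new sides have slopes between $\theta$ and $1$, and their points have $2<u<3$ and $v>0$. So they lie on lines $u=A-mv$ with $A\ge3$ and $m>0$, and we have a frame. It need not be convex. We call this frame, with the above values of the variables, a \emph{model}.

\begin{lm}\label{model}
Every model is a proper valuation of $\cS$ and satisfies \eqref{gates}. All models have the same pattern, which can be computed from $\tau$ in polynomial time. If $\tau$ has a solution, then some model is convex.
\end{lm}

\begin{proof}
Cutting the corner changes $D$ only on a part of $(0.99a,1.01a)$, which $D$ maps into $(1.48a,1.52a)$. It changes $T$ only on a compact part of $(-1,0)$. By construction, the only terms with values in the first interval are the inputs, the only ones in the second are the outputs, and there are none in the third set. All values lie in $[-2,5]\subseteq\dom D$. So the valuation is proper, and every wire computes its ideal map. Consequently, with
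\begin{equation}\label{Fnu}
F_\nu(x)=\bigl(F(x+b_\nu)-b'_\nu\bigr)/\mu_\nu,
\end{equation}
the relation $s\prec_\nu s'$ means $F_\nu(s)<s'$. The graph of $F_\nu$ passes through the cluster of gate $\nu$, and $\hat e=o(\Delta)$ as $\rho\to0$. This gives \eqref{gates}.

The comparisons of the $D$-image of an input with the outputs of the same gate follow from \eqref{gates} and the order of the indices. Its comparisons with all other terms are decided by the limits as $\rho\to0$.

Every remaining sign of the pattern compares $\varphi(z)$ with $\tilde\varphi(\tilde z)$. Here $z,\tilde z$ are variables or $0$, and $\varphi,\tilde\varphi$ are increasing fractional linear maps, finite at $0$, whose rational coefficients are computable in polynomial time. If $\varphi(0)\ne\tilde\varphi(0)$, these values decide. Otherwise, if $z$ and $\tilde z$ have different orders of magnitude among $0,\rho^6,\rho^2,\rho$, the larger one decides. If both are $0$, there is equality. Suppose that they have the same nonzero order. If $\varphi=\tilde\varphi$, the known order of $z$ and $\tilde z$ decides. If not, then $\varphi$ and $\tilde\varphi$ differ in their first or second derivative at $0$, and the first such difference decides. Indeed, for the orders $\rho$ and $\rho^2$ it contributes a term of order at least $\rho^4$, while the $X_i$, the $Y_i$ and $\gamma$ contribute $O(\rho^5)$; for the order $\rho^6$ both variables are $e$. So the pattern is computable and does not depend on the model.

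If $(x_i,y_i)$ is a solution of $\tau$, then for small $\varepsilon>0$ the points $(x_i,x_i+\varepsilon y_i)$ are an admissible solution. For small $\gamma$, every three-point cluster then turns left. The broken line is convex, and so is the frame.
\end{proof}

\begin{lm}\label{sound}
The integers $N_1,M=O(N)$ can be chosen so that, in every valuation on a convex frame that respects this pattern, the points $(\xi_i,\eta_i)$ are a solution of $\tau$.
\end{lm}

\begin{proof}
Consider such a valuation, and let $\delta$ be the value of $e$. Every strict inequality recorded in the pattern holds in it. In particular, the frame is tame, $\delta>0$, and $0<D^j(e)<2$ for $j\le M$. By Lemma \ref{tame},
\begin{equation}\label{mag}
(1+c)^M\delta\le\hat e<2 .
\end{equation}
In all paths and wires, $D$ is applied only to values in $[0,2]$, since this is so in the models. So every move is $27$-Lipschitz where we use it.

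\emph{The net.} Let $E$ be $T$ or $D$. Suppose that $y\in[0,2)$ and $y'$ belong to the fixed set $(\Gamma\cap[0,3))\cup\{c_i,c_i'\}$, and that $E(y)=y'$ in the models. Then $E\num y<\num{y'}^+$ and $\num{y'}<E\num y^+$. The words involved have bounded length, so
\begin{equation}\label{tie}
E\num y=\num{y'}+O(\delta).
\end{equation}
We also need $\num2=2+O(\delta)$. Put $x=T^2(e)$ and $x'=D^{-1}T(x)$. The pattern gives $2<x'<x<T(2)$ and $\num2<x'$. Hence $x-x'\le x-\num2=O(\delta)$. On the other hand, $\ell(x)=\Lambda(x')\ell(x')$ with $\Lambda(x')\ge1+c$. It follows that $\ell(x)=O(\delta)$. Thus $x$, and with it $\num2$, is $2+O(\delta)$.

So $V(2)=2$ and $V(y)=\num y$ for $y\ne2$ define an $O(\delta)$-net on $\Gamma$, and Theorem \ref{rigid} applies. By \eqref{mag} we may assume that $\delta$ is small. We obtain $T=T_0+O(\delta)$ on $[0,1.9]$, and $D=D_0+O(\delta)$ on $[0.1,1.9]$. The estimate for $\ell$ also gives
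\begin{equation}\label{radial}
D^{-1}(v)=\frac{2v}{h(v)+v}+O(\delta)\qquad(0\le v\le2).
\end{equation}

\emph{The wires.} It follows that $\num{c_i}=c_i+O(\delta)$ and $\num{c_i'}=c_i'+O(\delta)$. By \eqref{tie} and \eqref{radial}, $h-h_1=O(\delta)$ at the three points $c_1',c_2',c_3'$. By convexity, this holds on all of $[c_1',c_3']$. Hence $D=D_1+O(\delta)$ on $[c_1,c_3]$.

Choose $N_1=O(N)$ so large that the ideal trajectory of any $x\in[0,2y_*]$ along any of our wires has its feet in the ranges just listed. This is possible because the wires have length $O(N)$ and the ideal moves have bounded slopes. Compare an actual trajectory with the ideal trajectory of the same starting value. Each move multiplies the error by at most $27$ and adds $O(\delta)$. So $\num{y_*}=y_*+2^{O(N)}\delta$. By \eqref{mag} this is less than $2y_*$, if $M$ is a large enough multiple of $N$. By the pattern, all variables and $\hat e$ then lie in $[0,2y_*]$. Therefore every input and output differs from the value of the corresponding ideal map by at most $2^{O(N)}\delta$. This error is small when $M$ is a large multiple of $N$.

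\emph{The gates.} Define $F$ by \eqref{xy} in the present frame, and $F_\nu$ by \eqref{Fnu}. Each $F_\nu$ is convex, with slopes between $1/2$ and $2$. By \eqref{radial} and the last estimate, there is $B=2^{O(N)}$, independent of $M$, such that for all conditions in \eqref{gates}
\[
s\prec_\nu s'\ \Rightarrow\ F_\nu(s)<s'+B\delta,\qquad
s\succ_\nu s'\ \Rightarrow\ F_\nu(s)>s'-B\delta .
\]
Take $M=O(N)$ so large that also $(1+c)^M\ge8B$. The gate of a pair $(\zeta,\zeta')$ and \eqref{mag} give
\[
\zeta'-\zeta>F_\nu(\hat e)-F_\nu(0)-2B\delta\ge\hat e/2-2B\delta\ge2B\delta .
\]
Hence the gate of a triple with $\tau(i,j,k)=1$ gives
\[
\eta_i>F_\nu(\xi_i)-B\delta,\qquad \eta_j<F_\nu(\xi_j)-B\delta,\qquad \eta_k>F_\nu(\xi_k)-B\delta .
\]
By the pattern, both the $\xi_i$ and the $\eta_i$ increase with $i$. Since $F_\nu-B\delta$ is convex, the point $(\xi_j,\eta_j)$ lies strictly below the segment joining $(\xi_i,\eta_i)$ and $(\xi_k,\eta_k)$. So the triple is positively oriented. If $\tau(i,j,k)=-1$, the same argument applies with the two coordinates exchanged, and the triple is negatively oriented.
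\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Both problems ask for real coordinates that satisfy a Boolean combination of polynomially many determinant inequalities. So they belong to $\ER$.

Let $\tau$ be an instance of Problem \ref{OT}. Models exist whether or not $\tau$ has a solution, because the points $(i,i)$ are admissible. Compute their pattern by Lemma \ref{model}, and then the abstract order type $t$ of Proposition \ref{guards}. This takes polynomial time; the grid $\Gamma$ and the other fixed constants are part of the algorithm. Both $t$ and $(J,\RT(t))$ have exactly three inner points.

If $\tau$ has a solution, then $t$ is realizable by Lemma \ref{model} and Proposition \ref{guards}(a). If $t$ is realizable, then $\tau$ has a solution by Proposition \ref{guards}(b) and Lemma \ref{sound}. By Proposition \ref{guards}(c), the geometry $(J,\RT(t))$ is realizable if and only if $t$ is.
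\end{proof}

\begin{cor}
Realizability of convex $4$-geometries with at most $k$ inner points is decidable in polynomial time for $k\le2$, and is $\ER$-complete for every $k\ge3$.
\end{cor}

This answers Problem \ref{few}. The reduction also carries information about the \emph{realization space}, that is, the set of all realizations in $(\R^2)^J$.

\begin{cor}\label{universal}
Every finite simplicial complex is a homotopy retract of the realization space of an order type with three inner points, and of the realization space of its convex geometry. In particular, these spaces can have arbitrarily many components.
\end{cor}

\begin{proof}
By Mn\"ev's theorem \cite{Mn}, see also \cite[Section 8.6]{OM}, every finite complex $Z$ is homotopy equivalent to the realization space of a uniform oriented matroid of rank $3$. Reorient and label it so that one element is the vertical direction and the others are points with increasing abscissae. Up to contractible factors, its realization space is then the space $\mathcal R(\tau)$ of solutions of an instance of Problem \ref{OT}. Let $f:Z\to\mathcal R(\tau)$ be a homotopy equivalence, and let $\mathcal R(t)$ be the realization space of the order type $t$ constructed above. Proposition \ref{guards}(b) and Lemma \ref{sound} give a continuous map $\pi:\mathcal R(t)\to\mathcal R(\tau)$.

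Since $Z$ is compact, the convex models and their guards can be built from the solutions $f(z)$ with the same small parameters for all $z\in Z$. The last perturbation can also be made continuously. To do so, add a small multiple of the Euclidean distance from $p_3$ to the gauge function of the polygon centered at $p_3$, and move the guards radially onto the new, strictly convex, unit curve. This gives a continuous map $g:Z\to\mathcal R(t)$. The configuration $\pi g(z)$ is uniformly as close as we please to the image of $f(z)$ under
\[
(x,y)\mapsto\bigl(\rho+\rho^5x,\ \rho^2+\rho^5(x+\varepsilon y)\bigr).
\]
This affine map is joined to the identity through affine maps that preserve the open set $\mathcal R(\tau)$. Hence $\pi g$ is homotopic to $f$, and $Z$ is a homotopy retract of $\mathcal R(t)$. By Proposition \ref{guards}(c), the realization space of the geometry is the disjoint union of $\mathcal R(t)$ and its mirror image.
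\end{proof}

\begin{cor}\label{bits}
There are $c>0$ and arbitrarily large realizable convex $4$-geometries $(J,\RT)$ with three inner points such that every realization in $\Z^2$ has a coordinate of absolute value at least $2^{2^{|J|^c}}$.
\end{cor}

\begin{proof}
Goodman, Pollack and Sturmfels \cite{GPS} constructed order types of $n$ points in general position whose integer realizations need coordinates with $2^{\Omega(n)}$ binary digits. Apply our reduction to them, so that $|J|=n^{O(1)}$. Each coordinate of the map $\pi$ above is given by a rational expression of bounded size in the coordinates of the points. Thus an integer realization of the geometry with $b$ digits gives a rational solution of $\tau$ with $O(b)$ digits. Clear the denominators and restore the omitted outer point far above the others. This gives an integer realization of the original order type with $O(nb)$ digits. Hence $b\ge2^{\Omega(n)}$.
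\end{proof}

\end{document}
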